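\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EV}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}

\title{The Inducibility of Graphs without Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph on $k$ vertices has inducibility at least $e^{-k}$. We show that a graph needs symmetry to lie far above this bound. The largest inducibility of a $k$-vertex graph without twins is $\exp(-k e^{-\Theta(\sqrt{\log k})})$. Every $k$-vertex graph $H$ has inducibility at most $|\Aut(H)|\exp(-k/\log^{O(1)}k)$, and some power of the logarithm is necessary. Finally, the inducibility is $e^{-k+o(k)}$ whenever every two neighborhoods differ in $\omega(\log k)$ vertices, and the threshold $\log k$ is best possible. The proofs combine entropy with a switching argument.
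\end{abstract}

\section{Introduction}
For graphs $H$ and $G$, with $H$ on $k$ vertices, let $i(H;G)$ be the proportion of the $k$-subsets of $V(G)$ that induce a copy of $H$. Pippenger and Golumbic \cite{PG75} defined the \textit{inducibility} of $H$ to be
\[ i(H)=\lim_{n\to\infty}\ \max_{|V(G)|=n} i(H;G). \]
Taking $G$ to be a balanced blow-up of $H$ gives
\begin{equation}\label{eq:PG}
i(H)\ge k!/k^k>e^{-k}.
\end{equation}
The basic problem is to tell, from the structure of $H$, where $i(H)$ lies between $e^{-k}$ and $1$.

Exact values are scarce. Hirst \cite{Hir14} used semi-definite programming to settle $K_{1,1,2}$ and the paw, which left only the path $P_4$ among graphs on four vertices. That case is still open (see \cite{EL15}), although the same method has since settled many graphs on up to six vertices \cite{BGL26}. There are also results for complete bipartite graphs \cite{BS94}, Tur\'an graphs \cite{LMZ26} and large blow-ups \cite{HHN14}. The graphs in these families are rich in twins. Here a vertex \textit{separates} two other vertices if it is adjacent to exactly one of them, and two vertices are \textit{twins} if no vertex separates them. The smallest twin-free graph with more than one vertex is $P_4$.

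For several kinds of twin-free graphs, (\ref{eq:PG}) is known to be nearly tight. These include random graphs \cite{FHL,Yus19}, random abelian Cayley graphs \cite{FSW21}, large Paley graphs of prime order \cite{KW26}, and cycles \cite{PG75,KNV19}. The general upper bounds are much weaker. A conjecture of Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT20}, proved in \cite{KST19,FS20,MMNT19}, states that $i(H)\le 1/e+o(1)$ unless $H$ is complete or empty. Ueltzen \cite{Uel24} characterized the graphs whose inducibility is bounded away from zero, and his theorem implies that $i(H)=o(1)$ for twin-free $H$. Anticoncentration of the number of edges \cite{KST19,KS23} gives polynomial decay at best. To our knowledge, no superpolynomial decay was known for all twin-free graphs, or even for all asymmetric graphs.

We determine the true behavior, which falls just short of exponential decay. Theorem~\ref{thm:twin} states that
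\[ \max\{i(H) : H \text{ is twin-free on $k$ vertices}\}=\exp\left(-k\,e^{-\Theta(\sqrt{\log k})}\right). \]
Theorem~\ref{thm:aut} states that, for an absolute constant $C$, every graph on a large number $k$ of vertices satisfies
\[ i(H)\le |\Aut(H)|\,\exp\left(-k/\log^C k\right). \]
With (\ref{eq:PG}), this determines $\log(1/i(H))$ up to a polylogarithmic factor for every asymmetric graph. Such a factor cannot be avoided.

We also find how far from having twins a graph must be for (\ref{eq:PG}) to give the correct exponential rate. Let $\sep(H)$ be the minimum, over pairs of vertices, of the number of vertices separating the pair. By Theorem~\ref{thm:sep}, $i(H)=e^{-k+o(k)}$ whenever $\sep(H)=\omega(\log k)$, while any separation $o(\log k)$ is compatible with $i(H)=e^{-o(k)}$.

The next section fixes our notation. We then develop our two tools, and apply them in Section~\ref{sec:results}. The first tool exposes a random copy of $H$ one vertex at a time, and is effective when $H$ has few near-twins. It builds on the signature argument of \cite{FHL,FSW21}, which by itself gives $i(H)=e^{-k+o(k)}$ when $\sep(H)=\omega(\log^2k)$, and on the random ordering in Radhakrishnan's proof of Bregman's theorem \cite{Rad97}. The second tool deletes a few vertices of $H$ so as to leave recognizable damage, which random vertices are unlikely to repair. One step in its application is similar to Haussler's packing argument \cite{Hau95}.

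\section{Preliminaries}
Throughout, $H$ has vertex set $V$, and $k=|V|$ is sufficiently large. Logarithms are natural, and all constants, named or implicit, are absolute. The positive constants $c$ and $C$ may differ between statements. We write $a(u,v)\in\{0,1\}$ for adjacency in $H$, with $a(v,v)=0$.

\subsection{Sampling}
For a graph $G$ and a tuple $y\in V(G)^k$, let $G[y]$ be the graph on $[k]$ in which $ij$ is an edge when $y_iy_j\in E(G)$. Let $p(H;G)$ be the probability that $G[y]\cong H$ for a uniformly random $y$. Repeated entries are rare when $G$ is large, and blowing up $G$ does not change $p(H;G)$. Hence $i(H)=\sup_G p(H;G)$. The supremum is the same if we allow sampling from graphons \cite{LS06}.

In all our upper bounds we fix a finite graph $G$ with $p(H;G)>0$, write $\mu$ for the uniform measure on $V(G)$, and prove a lower bound on
\[ D=-\log p(H;G). \]
Let $X=(X_v)_{v\in V}$ be chosen uniformly among the maps $V\to V(G)$ that preserve adjacency and non-adjacency.

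\begin{lem}\label{lem:compare}
Let $\pi:[k]\to V$ be a random bijection, independent of $X$, which takes each value with probability at most $L/k!$. If $y\in V(G)^k$ is uniform, then $\EV f(X\circ\pi)\le Le^D\,\EV f(y)$ for every function $f\ge0$.
\end{lem}
\begin{proof}
Each tuple $y$ with $G[y]\cong H$ can be written as $X\circ\pi$ in exactly $|\Aut(H)|$ ways. So for uniform $\pi$, the tuple $X\circ\pi$ is distributed as $y$ conditioned on an event of probability $e^{-D}$. A general $\pi$ multiplies each probability by at most $L$.
\end{proof}

\subsection{Entropy}
We write $\Ent$ for Shannon entropy, and use Shearer's inequality \cite{CGFS86} in the following form. If $\xi$ and $R$ are independent random subsets of $V$, and each vertex lies in $R$ with probability at most $\delta$, then
\begin{equation}\label{eq:shearer}
\Ent(\xi\setminus R\mid R)\ge(1-\delta)\Ent(\xi).
\end{equation}

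For $v\in V$ and $S\subseteq V$, let $\cell(v,S)$ be the set of $x\in V(G)$ such that, for every $z\in S\setminus\{v\}$, we have $xX_z\in E(G)$ if and only if $vz\in E(H)$. Put
\[ m(v,S)=k\,\mu(\cell(v,S)). \]
Since $X_v\in\cell(v,S)$, we have $0<m(v,S)\le k$. Enlarging $S$ cannot increase $m(v,S)$.

\begin{lem}\label{lem:entropy}
Fix a linear order on $V$, and let $P_v$ be the set of predecessors of $v$. Then
\[ \sum_{v\in V}\EV\log m(v,P_v)\ge k-\log k-D. \]
\end{lem}
\begin{proof}
The variable $X$ is uniform on a set of size $|V(G)|^ke^{-D}|\Aut(H)|/k!$. By the chain rule, $\Ent(X)\le\sum_v\EV\log|\cell(v,P_v)|$. So the sum in the statement is at least $\log(k^k/k!)-D$, and Stirling's formula finishes the proof.
\end{proof}

\subsection{Classes and Marks}
For $Z\subseteq V$, the \textit{$Z$-classes} are obtained by partitioning $V\setminus Z$ according to neighborhoods in $Z$. Let $M\ge2$ and $\Delta\ge1$ be integers. Call $Z$ \textit{$\Delta$-separating} if any two vertices of the same $Z$-class are separated by at least $\Delta$ vertices. Every superset of such a set is $\Delta$-separating. Call $Z$ an \textit{$(M,\Delta)$-base} if it is $\Delta$-separating, $|Z|\le2k/M$, and no vertex has both $M$ neighbors and $M$ non-neighbors (other than itself) in a single $Z$-class.

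\begin{lem}\label{lem:base}
Every $\Delta$-separating set of size at most $k/M$ is contained in an $(M,\Delta)$-base.
\end{lem}
\begin{proof}
While some vertex violates the last condition, add it to the set. Each step decreases the sum of $\max\{|A|-M,0\}$ over all classes $A$ by at least $M$. So there are at most $k/M$ steps.
\end{proof}

Fix an $(M,\Delta)$-base $Z$. For a $Z$-class $A$ and a vertex $z$, put $\maj(A,z)=1$ if $z$ has at least $M$ neighbors in $A$, and $\maj(A,z)=0$ otherwise. Say that $z$ \textit{marks} $v\in A$ if $z\ne v$ and $a(z,v)\neq\maj(A,z)$. Each vertex marks at most $M-1$ vertices of each class. A vertex that separates two members of a class marks exactly one of them.

Call a vertex \textit{exceptional} if its class has at least $M$ members and it is marked by fewer than $\Delta/2$ vertices. No class contains two exceptional vertices, so there are at most $k/M$ of them.

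For $v\notin Z$ and $S\supseteq Z$, let $n(v,S)$ be the number of $u\in V\setminus Z$, including $v$, that are not separated from $v$ by a vertex of $S$. If $z\in S$ marks $v$, then each such $u$ lies in the class of $v$, and is equal to $z$ or marked by $z$. Thus
\begin{equation}\label{eq:marked}
n(v,S)\le M\quad\text{if some vertex of $S$ marks $v$.}
\end{equation}
If a vertex of $G$ lies in $\cell(v,S)$ for exactly $j$ vertices $v\notin Z$, then $S$ separates no two of these, and each has $n(v,S)\ge j$. Averaging over $V(G)$ gives
\begin{equation}\label{eq:packing}
\sum_{v\notin Z}\frac{m(v,S)}{n(v,S)}\le k.
\end{equation}

\section{The Entropy and Switching Methods}
\subsection{Exposing the Vertices in a Random Order}
Let $Z$ be an $(M,\Delta)$-base. Independently of $X$, give the vertices $v\notin Z$ independent uniform times $\tau_v\in[0,1]$, and put $S_t=Z\cup\{v:\tau_v<t\}$.

\begin{lem}\label{lem:sprinkle}
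If $v\notin Z$ is not exceptional, then
\[ \EV\log n(v,S_t)\le e^{-t\Delta/4}\log k+\log(1+Me^{-t\Delta/2}),\qquad
\Pr[n(v,S_t)>1]\le e^{-t\Delta/4}+Me^{-t\Delta/2}. \]
\end{lem}
\begin{proof}
We can couple $S_t$ so that it contains two independent copies $S',S''$ of $S_{t/2}$. We have $n(v,S')\le M$ except with probability at most $e^{-t\Delta/4}$. This is trivial if the class of $v$ has fewer than $M$ members, and follows from (\ref{eq:marked}) otherwise. Each vertex other than $v$ counted by $n(v,S')$ escapes separation from $v$ by $S''$ with probability at most $e^{-t\Delta/2}$. Now apply Jensen's inequality and the union bound, respectively.
\end{proof}

In a blow-up of $H$, the value $m(v,S)$ is at least $1$. The next lemma shows that if $D$ is much less than $k$, many of these values must be far smaller. We will assume that
\begin{equation}\label{eq:assume}
M\le k,\qquad \Delta\ge8\log M,\qquad \max\{D/k,1/M\}\le\eps\le\eps_0,
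\end{equation}
where $\eps_0>0$ is a sufficiently small constant.

\begin{lem}\label{lem:light}
Assume (\ref{eq:assume}). Call $v$ \emph{light} if $v\notin S_{1/2}$ and $m(v,S_{1/2})\le8\sqrt\eps$. The expected number of light vertices is at least $k/4$.
\end{lem}
\begin{proof}
Fix $0\le j\le k$. The first $k-j$ entries of a tuple $y\in V(G)^k$ partition $V(G)$ according to adjacency. Call a part \textit{big} if $j$ times its measure is at least $\sqrt\eps$. Let $N_1$ and $N_2$ count the big parts which receive, respectively, exactly one and at least two of the last $j$ entries. Put $\alpha=\sqrt\eps/6$.

Suppose that the last $j$ entries are replaced by a Poisson number, with mean $j$, of independent uniform vertices. The parts then receive independent Poisson numbers of entries. A big part with mean $\lambda\ge\sqrt\eps$ contributes to $\EV e^{\alpha N_1-N_2}$ a factor of at most
\[ 1+(e^\alpha-1)\lambda e^{-\lambda}-(1-e^{-1})\tfrac{\lambda^2}{2}e^{-\lambda}\le1. \]
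The Poisson number equals $j$ with probability at least $1/(e\sqrt k)$. So $\EV e^{\alpha N_1-N_2}\le e\sqrt k$ for uniform $y$.

Let $T=V\setminus S_{1/2}$. Let $\pi$ list $Z$ in a uniformly random order, followed by the other vertices in order of time, and evaluate $N_1,N_2$ at $y=X\circ\pi$ and $j=|T|$. Conditionally on $|T|$, Lemma~\ref{lem:compare} applies with $L=\binom k{|Z|}$. By Jensen's inequality,
\[ \alpha\,\EV N_1\le\EV N_2+D+\log\binom k{|Z|}+\log(e\sqrt k). \]
Let $N$ count the vertices $v\notin Z$ with $n(v,S_{1/2})>1$. Then $N_2\le N$, and $\EV N\le3k/M$ by Lemma~\ref{lem:sprinkle}. Since $\eps\ge1/k$, it follows that $\EV N_1=O(k\sqrt\eps\log(1/\eps))$.

For $v\in T$, the part containing $X_v$ is $\cell(v,S_{1/2})$. It is big for at most $N_1+N$ vertices $v\in T$. If $|T|\ge k/8$, all other vertices of $T$ are light. So in every case there are at least $|T|-k/8-N_1-N$ light vertices. As $\EV|T|\ge k/2-k/M$, the lemma follows.
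\end{proof}

Now let $B\supseteq Z$ be a fixed, linearly ordered set of vertices. Extend its order to $V$ by placing the remaining vertices after $B$ in order of time, and define
\[ \Phi(B)=\sum_{v\in B}\EV\log m(v,P_v)+\sum_{v\notin B}\int_0^1\EV\log n(v,B\cup S_t)\,dt. \]

\begin{lem}\label{lem:Phi}
We have $D\ge k-\log k-|B|-\Phi(B)$. If (\ref{eq:assume}) holds and $|B|\le k/8$, then
\[ \Phi(B)\ge\frac k{20}\log\frac1\eps. \]
\end{lem}
\begin{proof}
For $v\notin B$, write $m_v=m(v,P_v)$ and $n_v=n(v,P_v)$. Neither $m(v,S)$ nor $n(v,S)$ depends on whether $v\in S$. Conditioning on $\tau_v=t$ therefore shows that the second sum in $\Phi(B)$ equals $\sum_{v\notin B}\EV\log n_v$, and, with (\ref{eq:packing}), that
\[ \sum_{v\notin B}\EV\frac{m_v}{n_v}=\int_0^1\EV\sum_{v\notin B}\frac{m(v,B\cup S_t)}{n(v,B\cup S_t)}\,dt\le k. \]
The first claim follows from Lemma~\ref{lem:entropy} and the inequality $\log m_v\le\log n_v+m_v/n_v-1$.

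If $v\notin B$ is light, then $P_v\supseteq S_{1/2}$, so $\log m_v\le\log n_v+m_v/n_v+\log(8\sqrt\eps)$. By Lemma~\ref{lem:light}, the expected number of such vertices is at least $k/8$. Hence
\[ k-\log k-D\le\Phi(B)+k+\frac k8\log(8\sqrt\eps), \]
which gives the second claim when $\eps_0$ is small.
\end{proof}

The simplest choice is $B=Z$, in any order. Each vertex which is exceptional or lies in $Z$ contributes at most $\log k$ to $\Phi(Z)$. For the others we use Lemma~\ref{lem:sprinkle} and the estimate $\int_0^\infty\log(1+Me^{-x})\,dx=O(\log^2M)$. Thus there is a constant $C_1$ such that
\begin{equation}\label{eq:PhiZ}
\Phi(Z)\le C_1k\,\frac{\log k+\log^2M}{\Delta}\qquad\text{whenever }M\ge\Delta.
\end{equation}

\subsection{Switching}
A \textit{defect} is a pair $(R,U)$ of disjoint subsets of $V$ with the following property: every $z\in R$ separates two vertices of $U$ which no vertex outside $R\cup U$ separates. We think of $R$ as deleted, and of $U$ as the site of the damage.

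\begin{lem}\label{lem:switch}
Let $\R$ be a family of defects $(R,U)$ with distinct sets $R$, all having $|R|=r\ge1$ and $|U|=b$, where $r+b\le k/2$. Suppose that every graph $F$ has at most $Q$ vertex sets $U'$ such that $(F,U')\cong(H-R,U)$ for some $(R,U)\in\R$. Then
\[ |\R|\le2Qe^D\bigl(4e(1+\Lambda/r)\bigr)^r,\qquad\text{where }\Lambda=b\log(e^2k/b). \]
\end{lem}
\begin{proof}
Let $y\in V(G)^k$ be uniform. Let $E$ be the event that, for some $(R,U)\in\R$, some isomorphism $G[y]\to H$ maps the last $r$ indices onto $R$. Lemma~\ref{lem:compare} with uniform $\pi$ gives
\begin{equation}\label{eq:forward}
|\R|\le\binom kre^D\Pr[E].
\end{equation}

Fix a $b$-set $U'\subseteq[k-r]$ and reveal the entries indexed by $U'$. Then reveal the other entries indexed by $[k-r]$ one at a time; there are at least $k/2$ such steps. At each stage, partition $U'$ according to adjacency to the entries revealed in these steps. Let $\xi_j$ indicate that step $j$ strictly refines the partition, and let $\omega_j$ be the conditional probability of this event given the past. Let $\omega(U')$ be the probability that one more uniform vertex would strictly refine the final partition. A vertex which splits a block of the final partition also splits a block of each earlier one, so $\omega_j\ge\omega(U')$. Moreover $\sum_j\xi_j\le b$, and
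\[ \EV[e^{\omega_j/2-\xi_j}\mid\text{past}]=e^{\omega_j/2}\bigl(1-(1-e^{-1})\omega_j\bigr)\le1. \]
Therefore $\EV e^{k\omega(U')/4}\le e^b$.

Put $W=\max_{U'}k\omega(U')/4$, so that $\EV e^W\le\binom kbe^b\le e^\Lambda$. Considering the cases $W\le\Lambda+r$ and $W>\Lambda+r$, we see that $W^r\le(\Lambda+r)^r(1+e^{W-\Lambda})$. Thus $\EV W^r\le2(\Lambda+r)^r$.

The first $k-r$ entries determine a graph $F$, and with it at most $Q$ candidates $U'$. If $E$ occurs, then for one of these candidates, each of the last $r$ entries splits a block of the final partition. Hence
\[ \Pr[E]\le Q\,\EV(4W/k)^r\le2Q\bigl(4(\Lambda+r)/k\bigr)^r. \]
Substitute this and $\binom kr\le(ek/r)^r$ into (\ref{eq:forward}).
\end{proof}

\subsection{Removing Near-Twins}
\begin{lem}\label{lem:near}
Let $\Delta\ge\log(10\log k)$ be an integer such that $s=\lfloor ke^{-30\Delta}\rfloor\ge1$. Suppose that $D\le s$, and that at most $s$ vertices of $H$ have a twin. Then $H$ has a $\Delta$-separating set of size at most $ke^{-\Delta/2}$.
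\end{lem}
\begin{proof}
A \textit{gadget} consists of two vertices and all the vertices separating them, provided that the number of separating vertices is between $1$ and $\Delta$. Take a maximal family of disjoint gadgets. Let $Z$ consist of their vertices and of all vertices having a twin. By maximality, $Z$ is $\Delta$-separating. If the family has at most $\Delta ke^{-\Delta}$ members, then $|Z|\le\Delta(\Delta+2)ke^{-\Delta}+s\le ke^{-\Delta/2}$, and we are done.

Otherwise there are $g\ge ke^{-\Delta}$ disjoint gadgets $\{u_j,v_j\}\cup R_j$ whose sets $R_j$ of separating vertices have equal size. Each $s$-set $J\subseteq[g]$ gives a defect
\[ R=\bigcup_{j\in J}R_j,\qquad U=\bigcup_{j\in J}\{u_j,v_j\}, \]
and every vertex of $U$ has a twin in $H-R$. We show that few other vertices do.

Choose $J$ uniformly. Let $V'$ contain one vertex for each distinct neighborhood $N(v)$ in $H$, and let $v\in V'$ be uniform. Applying (\ref{eq:shearer}) to $\xi=N(v)$ gives
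\[ \Ent(v\mid N(v)\setminus R,\,R)\le(s/g)\log k. \]
So on average at most $(s/g)k\log_2k$ members of $V'$ share the set $N(v)\setminus R$ with another member. The same argument applies to closed neighborhoods. Twins have equal open or equal closed neighborhoods, so on average at most $3se^\Delta\log k$ vertices have a twin in $H-R$ but none in $H$. Thus, for at least half of the sets $J$, at most $7se^\Delta\log k$ vertices have a twin in $H-R$. Let $\R$ be the corresponding family of defects. It satisfies the hypothesis of Lemma~\ref{lem:switch} with
\[ r\le\Delta s,\qquad b=2s,\qquad Q=(10e^\Delta\log k)^{2s}\le e^{4\Delta s}. \]

Put $\ell=\log(k/s)\ge30\Delta$. Then $|\R|\ge\frac12e^{s(\ell-\Delta)}$ and $\Lambda\le3s\ell$. Since $\log(1+x)\le\sqrt x$,
\[ r\log\bigl(4e(1+\Lambda/r)\bigr)\le3r+\sqrt{r\Lambda}\le3\Delta s+s\ell/3. \]
Lemma~\ref{lem:switch} now gives $D\ge s(2\ell/3-8\Delta)-\log4>s$, a contradiction.
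\end{proof}

\section{Results}\label{sec:results}
\subsection{A Construction}
Our examples have many small components, of comparatively few isomorphism types. It is convenient to sample a Poisson number of vertices from the host. The probability that such a sample induces $H$ is at most $i(H)$.

\begin{lem}\label{lem:construct}
Let $1\le\Delta\le\log k$ and $h=\min\{\sqrt{\log k},(\log k)/\Delta\}$. There is a $k$-vertex graph $H$ with $\sep(H)\ge\Delta$ and $i(H)\ge\exp(-Cke^{-ch})$.
\end{lem}
\begin{proof}
Put $\lambda=\max\{20\Delta,\sqrt{\log k}\}$ and $\eta=(\log k)/(8\lambda)\ge h/160$. If $\eta<2$, a random graph and (\ref{eq:PG}) suffice. So assume that $\eta\ge2$, and put $n=\lceil\lambda e^\eta\rceil$ and $x=\lambda/n\le e^{-\eta}$.

Call a vertex set of an $n$-vertex graph $G_0$ \textit{usable} if its size lies in $[\lambda/2,2\lambda]$, and it induces a graph whose minimum degree and separation are both at least $\lambda/20$. Choose $G_0$ uniformly at random, and select each vertex independently with probability $x/(1+x)$. By Chernoff's bound, the selected set is usable with probability at least $1-e^{-c_1\lambda}$, for a constant $c_1>0$. Fix a graph $G_0$ for which this holds. The number of usable sets is at most $(en/(2\lambda))^{2\lambda}\le e^{4\lambda\eta}=\sqrt k$.

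Sample each vertex of $G_0$ an independent Poisson number of times, with mean $x$. The probability that there is no repetition and that the sampled set is usable is
\[ q\ge\bigl(e^{-x}(1+x)\bigr)^n(1-e^{-c_1\lambda})\ge\exp(-\lambda e^{-\eta}-2e^{-c_1\lambda}). \]
Draw independent samples conditioned on this event, until their total size first reaches $k-4\lambda$. Some multiset of usable sets is the outcome with probability at least $(k+1)^{-\sqrt k}$. It has $d\le2k/\lambda$ members. Let $H_1$ be the disjoint union of the graphs that they induce. Sampling from $d$ disjoint copies of $G_0$ shows that $i(H_1)\ge q^d(k+1)^{-\sqrt k}$.

Since $2\lambda\le k-|V(H_1)|\le4\lambda$, a random choice gives a graph $H_2$ on $k-|V(H_1)|$ vertices with minimum degree and separation at least $\Delta$. The disjoint union $H$ of $H_1$ and $H_2$ has $\sep(H)\ge\Delta$. Taking disjoint hosts with sizes proportional to $|V(H_1)|$ and $|V(H_2)|$ gives $i(H)\ge i(H_1)i(H_2)/(k+1)$. Applying (\ref{eq:PG}) to $H_2$, we obtain
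\[ \log\frac1{i(H)}\le2ke^{-\eta}+ke^{-c_1\lambda}+O(\sqrt k\log k). \]
This suffices, because $h\le\sqrt{\log k}\le\lambda$.
\end{proof}

\subsection{A Proof for Twin-Free Graphs}
\begin{thm}\label{thm:twin}
For all large $k$, some twin-free graph $H$ on $k$ vertices has $i(H)\ge\exp(-ke^{-c\sqrt{\log k}})$. Every twin-free graph $H$ on $k$ vertices has
\[ i(H)\le\exp\left(-ke^{-C\sqrt{\log k}}\right). \]
The upper bound remains true if at most $ke^{-C\sqrt{\log k}}$ vertices of $H$ have a twin.
\end{thm}
\begin{proof}
The lower bound is Lemma~\ref{lem:construct} with $\Delta=1$.

For the upper bound, choose a small constant $\kappa\le1/16$ and then a large constant $K$, so that $C_1(K^{-2}+4\kappa^2)<\kappa/20$. Put $\Delta=\lceil K\sqrt{\log k}\rceil$ and $M=\lceil e^{\kappa\Delta}\rceil$. It is enough to derive a contradiction when both $D$ and the number of vertices with a twin are at most $\lfloor ke^{-30\Delta}\rfloor$. In that case Lemmas~\ref{lem:near} and~\ref{lem:base} provide an $(M,\Delta)$-base $Z$. We have $M\ge\Delta$, and (\ref{eq:assume}) holds with $\eps=1/M$. By Lemma~\ref{lem:Phi} and (\ref{eq:PhiZ}),
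\[ \frac{\kappa\Delta}{20}\le\frac{\Phi(Z)}k\le C_1\frac{\log k+\log^2M}\Delta\le C_1(K^{-2}+4\kappa^2)\Delta, \]
contrary to the choice of $\kappa$ and $K$.
\end{proof}

\subsection{A Proof for Well-Separated Graphs}
\begin{thm}\label{thm:sep}
Let $k$ be large and let $\Delta$ be a positive integer.
\begin{itemize}
\item[(a)] If $\Delta\le\log k$ and $h=\min\{\sqrt{\log k},(\log k)/\Delta\}$, then
\[ \exp(-Cke^{-ch})\le\max\{i(H):|V(H)|=k,\ \sep(H)\ge\Delta\}\le\exp(-ke^{-Ch}). \]
\item[(b)] Every $k$-vertex graph with $\sep(H)\ge\Delta$ satisfies
\[ e^{-k}\le i(H)\le\exp\left(-k+Ck\,\frac{\log k+\log^2\Delta}\Delta\right). \]
\end{itemize}
\end{thm}
\begin{proof}
The lower bounds are Lemma~\ref{lem:construct} and (\ref{eq:PG}). For the upper bounds, the empty set is $\Delta$-separating, so an $(M,\Delta)$-base $Z$ exists for every $M\ge2$. Part (b) is trivial for $\Delta=1$. Otherwise it follows from the first claim of Lemma~\ref{lem:Phi} and from (\ref{eq:PhiZ}), with $M=\Delta$.

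For (a), fix $K>\max\{40C_1,\log(1/\eps_0),3\}$. If $\Delta<3K\sqrt{\log k}$, then $h\ge\sqrt{\log k}/(3K)$, and Theorem~\ref{thm:twin} applies. Otherwise $h=(\log k)/\Delta\ge1$. Put $\eps=e^{-Kh}$ and $M=\max\{\Delta,\lceil1/\eps\rceil\}$, so that $\log M\le\sqrt{\log k}\le\Delta/8$. If $D\le\eps k$, then (\ref{eq:assume}) holds, and Lemma~\ref{lem:Phi} and (\ref{eq:PhiZ}) give $Kh/20\le2C_1h$. This is false, so $D>ke^{-Kh}$.
\end{proof}

\subsection{A Proof for Graphs with Few Automorphisms}
\begin{thm}\label{thm:aut}
For infinitely many $k$, some asymmetric graph $H$ on $k$ vertices has $i(H)\ge\exp(-Ck\log\log k/\sqrt{\log k})$. For all large $k$, every graph $H$ on $k$ vertices has
\[ i(H)\le|\Aut(H)|\exp\left(-k/\log^Ck\right). \]
\end{thm}
\begin{proof}
For the lower bound, let $H$ be the disjoint union of all the connected asymmetric graphs on $\lambda$ vertices, one from each isomorphism class. Their number is $d=(1-o(1))2^{\binom\lambda2}/\lambda!$ by \cite{ER63}. So $H$ is asymmetric, $k=d\lambda$, and $\lambda=\Theta(\sqrt{\log k})$. Consider the graphon which equals $1/2$ on $d$ equal diagonal blocks and $0$ elsewhere, and take a Poisson sample with mean $\lambda$ from each block. All blocks receive exactly $\lambda$ vertices with probability at least $(e\sqrt\lambda)^{-d}$. Given this, the sample induces $H$ with probability $d!\,(\lambda!\,2^{-\binom\lambda2})^d\ge3^{-d}$. Hence $\log(1/i(H))=O(k\log\lambda/\lambda)$.

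For the upper bound, put $M=\lceil\log^{20}k\rceil$ and $\Delta=\lceil K\log M\rceil$, where $K$ is a large constant. Take $C$ large in terms of $K$, and suppose for a contradiction that
\begin{equation}\label{eq:contra}
D+\log|\Aut(H)|<k/\log^Ck.
\end{equation}
Exchanging two twins is an automorphism, so only $O(\log|\Aut(H)|)$ vertices have a twin. By Lemmas~\ref{lem:near} and~\ref{lem:base} there is an $(M,\Delta)$-base $Z$, and (\ref{eq:assume}) holds with $\eps=1/M$. We will find many small parts of $H$ that behave like connected components, and apply Lemma~\ref{lem:switch} to them.

\medskip\noindent\textit{Step 1: islands.}
If a $Z$-class $A$ has at least $5M$ members, then for every $z\in V$, the function $a(z,\cdot)$ agrees with $\maj(A,z)$ on at least four fifths of $A$. By Chernoff's bound, there is a list of $O(\log k)$ vertices of $A$ on which the majority value of $a(z,\cdot)$ is $\maj(A,z)$ for every $z$. Add these lists to $Z$, obtaining a set $Z'$ of size $O(k\log k/M)$. Marks and the numbers $n(v,S)$ are still defined with respect to $Z$.

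Call a vertex \textit{loose} if it belongs to a $Z'$-class with at least $5M$ members. Let $u,v$ be loose, with $Z$-classes $A_u,A_v$ and $Z'$-classes $A'_u,A'_v$. By the choice of $Z'$, the function $\maj(A_u,\cdot)$ is constant on $A'_v$. So the average of $a$ over $A'_u\times A'_v$ is within $1/5$ of $\maj(A_u,v)$. For the same reason it is within $1/5$ of $\maj(A_v,u)$. Consequently
\begin{equation}\label{eq:symmetric}
\maj(A_u,v)=\maj(A_v,u),\quad\text{and this value depends only on $A'_u$ and $A'_v$.}
\end{equation}
In particular, marking defines an undirected graph $\Gamma$ on the loose vertices.

An \textit{island} is a component of $\Gamma$ in which no vertex is marked by a vertex that is not loose. Its \textit{type} is the isomorphism type of the subgraph of $H$ that it induces, with each vertex colored by its $Z'$-class. Exchanging two islands of the same type is an automorphism of $H$. Indeed, the remaining vertices mark no vertex of either island, and (\ref{eq:symmetric}) takes care of the pairs with one vertex in each island. So only $O(\log|\Aut(H)|)$ islands share their type with another island.

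\medskip\noindent\textit{Step 2: there are at least $3k/\log k$ islands.}
Let $\sigma$ be the number of islands. Select each vertex with probability $0.001$, and add every loose vertex that no selected vertex marks. All but at most $k/M$ loose vertices are marked at least $\Delta/2$ times, and $\Delta\to\infty$. So there is a set $B_0$ of size at most $0.002k$ such that each loose vertex lies in $B_0$ or is marked by a vertex of $B_0$.

Add to $\Gamma$ a vertex $*$, joined to each loose vertex that is marked by a vertex which is not loose. The components of the new graph are the islands and the component of $*$. The loose vertices of $B_0$, together with $*$, form a dominating set. In a connected graph, a dominating set can be made connected by at most tripling its size, since while it is disconnected, two of its components are within distance three. Do this in every component, and let $B_1$ be the resulting set without $*$. Order $B_1$ so that each vertex is adjacent to $*$ or to an earlier vertex, except for one \textit{seed} in each island. For each neighbor of $*$ in $B_1$, choose a vertex which marks it and is not loose. Let $B_2$ be the set of these choices.

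Put $B=Z'\cup B_0\cup B_1\cup B_2$, so that $|B|\le0.015k$. Order $B$ with $Z'$ first, then its other vertices that are not loose, and then $B_1$. We claim that
\[ n(v,P_v)\le6M\ \text{ for all $v\in B\setminus Z'$ except the seeds},\qquad n(v,B)\le6M\ \text{ for all $v\notin B$}. \]
For loose $v$, this follows from (\ref{eq:marked}). For other $v$, we have $n(v,Z')\le5M+O(\log k)$, because $Z'$ contains $O(\log k)$ vertices of each $Z$-class.

A vertex $x$ of $G$ lies in $\cell(v,P_v)$ for at most $6M$ non-seeds $v\in B\setminus Z'$. To see this, take the earliest such $v$, and note that all of them are counted by $n(v,P_v)$. The values $m(v,P_v)$ for these non-seeds thus sum to at most $6Mk$. Since $\log m\le\log(6M)+m/(6M)$, their logarithms sum to at most $|B|\log(6M)+k$. For $v\notin B$, Jensen's inequality gives $\EV\log n(v,B\cup S_t)\le\log(1+6Me^{-t\Delta})$. Altogether, if $K$ is large enough,
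\[ \Phi(B)\le(|Z'|+\sigma)\log k+|B|\log(6M)+k+O\left(\frac{k\log^2M}\Delta\right)\le\sigma\log k+0.03k\log M. \]
But $\Phi(B)\ge0.05k\log M$ by Lemma~\ref{lem:Phi}. Hence $\sigma\ge0.02k\log M/\log k\ge3k/\log k$.

\medskip\noindent\textit{Step 3: damaging the islands.}
At most $k/\log k$ islands have more than $\log k$ vertices. At most $k/M$ islands have just one vertex, since that vertex is exceptional. So there is a family of at least $k/\log^2k$ islands with a common size between $2$ and $\log k$. It meets at most $k/M$ of the $Z$-classes. For each class that it meets, reserve one island of the family meeting that class. The union $U_0$ of the reserved islands has size at most $k\log k/M$. Let $I_1,\dots,I_g$ be the rest of the family, so that $g\ge k/(2\log^2k)$.

Choose $z_j\in I_j$ so that $I_j-z_j$ is connected in $\Gamma$. Put $s=\lceil k/\log^{10}k\rceil$, and for each $s$-set $J\subseteq[g]$ define
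\[ R=\{z_j:j\in J\},\qquad U=U_0\cup\bigcup_{j\in J}(I_j-z_j). \]
This is a defect. Indeed, $z_j$ marks some $v\in I_j$, and so separates $v$ from a vertex $u\in U_0$ in the same $Z$-class. Any vertex separating $u$ and $v$ marks one of them, and therefore lies in $I_j\cup U_0$. Let $\R$ be the family of all these defects.

To bound $Q$, consider an isomorphism from some $H-R$ to a given graph $F$. There are at most $k^{|Z'|+|U_0|}\le e^s$ choices for its restriction to $Z'\cup U_0$. Fix this restriction. From $F$ we can then read off the $Z'$-class of the preimage of every other vertex, and hence which vertices are loose and which vertices mark them. So we can identify in $F$ the undamaged islands and the sets $I_j-z_j$ with $j\in J$, along with their types, though we may not know which are damaged. Call all these sets \textit{pieces}.

A piece is \textit{suspect} if its type is not the type of an island of $H$, or is shared with another piece. Every damaged piece $I_j-z_j$ is suspect, because all islands of that smaller size are undamaged. An undamaged suspect piece either has a repeated type in $H$, or is the unique island with the type of some damaged piece. By Step 1 and (\ref{eq:contra}), there are at most $2s+O(\log|\Aut(H)|)\le3s$ suspect pieces. The image of $U\setminus U_0$ is a union of some of them, so we may take $Q=e^s2^{3s}$.

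Now apply Lemma~\ref{lem:switch}, with $r=s$, $b\le2s\log k$ and $\Lambda\le2s\log^2k$. Since $|\R|=\binom gs\ge(\log k)^{7s}$, we get
\[ 7s\log\log k\le D+O(s)+2s\log\log k. \]
Thus $D\ge s$, which contradicts (\ref{eq:contra}).
\end{proof}

\section{Conclusion and Open Problems}
Theorem~\ref{thm:aut} leaves the power of the logarithm undetermined: for asymmetric graphs, the optimal exponent is at least $1/2$, and we have not tried to optimize the upper bound. It would also be interesting to find the constant in front of $\sqrt{\log k}$ in Theorem~\ref{thm:twin}, and the behavior in Theorem~\ref{thm:sep} when $\Delta$ is a constant multiple of $\log k$.

Our upper bounds give no information on graphs with many twins, even when the twin classes are arranged rigidly. We conjecture that $i(H)\le\exp(-\rho^{1-o(1)})$ whenever $\Aut(H)$ has $\rho\to\infty$ orbits on the vertices. Theorem~\ref{thm:aut} proves the case $\rho=k$.

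Finally, our results concern large graphs only. They do not improve the known bounds on $i(P_4)$, and the question left by \cite{Hir14} remains open.

\end{document}
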